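\documentclass[11pt]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\DD}{D}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Gl}{Gl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\lperp}[1]{{}^{\perp}#1}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[proposition]{Definition}
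\newtheorem{remark}[proposition]{Remark}
\newtheorem{question}[proposition]{Question}

\begin{document}

\title[Semiorthogonal decompositions and perverse schobers]{Which semiorthogonal decompositions come from perverse schobers?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harder and Katzarkov showed that a semiorthogonal decomposition comes from a perverse schober on the disc if the category has a spherical functor whose cotwist is a shift of the Serre functor. We prove that on any Gorenstein variety, proper or not, a decomposition comes from a perverse schober if and only if its components are admissible. The same holds for smooth dg categories with invertible inverse dualizing bimodule, and the fiber can be taken smooth and proper when the category is. The statement fails for a toric Fano fourfold with quotient singularities, even for a decomposition all of whose mutations are admissible. Finally, on a smooth variety, the only smooth fibers which have canonical cotwist and are generated by the vanishing categories come from anticanonical divisors and Calabi--Yau double covers.
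\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Perverse schobers were proposed by Kapranov and Schechtman \cite{KS} as a categorification of perverse sheaves. On a disc with $n$ marked points and a fixed system of cuts, a perverse schober consists of a fiber category $\sC$, vanishing categories $\sA_1,\dots,\sA_n$, and spherical functors $F_i:\sA_i\to\sC$. Its category of global sections generalizes the Fukaya--Seidel category of a Lefschetz fibration, and has a semiorthogonal decomposition $\langle\sA_1,\dots,\sA_n\rangle$. Let us call a decomposition \emph{realizable} if it arises in this way.

Harder and Katzarkov \cite[Theorem 1.1]{HK}, building on work of Addington \cite{Add}, gave a sufficient condition for realizability. Suppose that $\sT$ has finite dimensional Hom spaces and a Serre functor, and that we are given a spherical functor $F:\sT\to\sC$ whose cotwist is a shift of the Serre functor. Then any decomposition of $\sT$ into admissible subcategories is realized by the restrictions of $F$. Their basic example is restriction from a Fano variety to a smooth anticanonical divisor.

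The formal side of this theorem is now well understood. Halpern-Leistner and Shipman \cite{HLS} and Kuznetsov and Perry \cite[Appendix A]{KP} replaced the condition on the cotwist by a compatibility with the decomposition. Barbacovi \cite{Bar} and Kapranov, Soibelman and Soukhanov \cite{KSS} showed that the functors of a perverse schober glue to one spherical functor. By Segal \cite{Seg} and Christ \cite{Chr}, every autoequivalence is a cotwist. The outcome is that a decomposition into admissible subcategories is realizable exactly when some autoequivalence moves it the way a Serre functor would. Okitani \cite{Oki} develops this picture at the level of $(\infty,2)$-categories. In particular, a Serre functor suffices; for full exceptional collections see also \cite[Remark 9.17]{CC}. We take this criterion as our starting point.

Two questions remain. The first is whether the required autoequivalence exists when there is no Serre functor, as happens for nonproper or badly singular varieties. One would like the theorem of Harder and Katzarkov to hold with no hypothesis except admissibility. The second is how good the fiber can be. The formal construction produces a square-zero extension, which is in general not smooth, whereas in the Fano example the fiber is smooth and is generated by the vanishing categories.

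\subsection{Outline}

Section \ref{sect:bg} fixes conventions and recalls the parts of the criterion that we use. Sections \ref{sect:can} and \ref{sect:fiber} prove our positive result. A decomposition is called \emph{admissible} if all of its components are admissible.

\begin{theorem}\label{thm:main}
Let $(\sT,\sfS)$ be one of the following.
\begin{enumerate}[\rm(a)]
\item $\HH^0\sT$ has finite dimensional Hom spaces and $\sfS$ is a Serre functor.
\item $\sT$ is smooth, its inverse dualizing bimodule $\sT^!$ is invertible, and $\sfS=(\sT^!)^{-1}$.
\item $\sT$ is $\Perf(X)$ or $\DD^b(X)$ for a Gorenstein variety $X$, not necessarily proper, and $\sfS=(-)\otimes\omega_X[\dim X]$.
\end{enumerate}
Then a semiorthogonal decomposition of $\sT$ is realizable if and only if it is admissible. More precisely:
\begin{enumerate}[\rm(1)]
\item Any spherical functor $F:\sT\to\sC$ whose cotwist is a shift of $\sfS$ realizes every admissible decomposition of $\sT$.
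\item There is such a functor for which $\sC$ is smooth if $\sT$ is smooth, and proper if $\sT$ is proper.
\item In case {\rm(c)} one may also take pushforward along the zero section of the total space of $\omega_X$.
\end{enumerate}
\end{theorem}

Statement (1) in case (a) is the theorem of Harder and Katzarkov. In cases (b) and (c) Hom spaces may be infinite dimensional, and Serre duality is replaced by a vanishing theorem for $\sT^!$ which holds in every dg category.

In Section \ref{sect:counter} we show that the statement with no hypothesis is false. Some admissible decompositions fail to be realizable for a simple reason, which shows that (a) is sharp (Proposition \ref{prop:sharp}). More seriously, it does not help to require all mutations to be admissible, and ``Gorenstein'' cannot be weakened to ``Cohen--Macaulay and $\mathbb{Q}$-Gorenstein''.

\begin{theorem}\label{thm:counter}
There is a toric Fano fourfold $X$ with quotient singularities and an exceptional object $E\in\Perf(X)$ with the following property. In the proper category $\Perf(X)$, and also in the smooth category $\DD^b(X)$, the decomposition $\langle E^\perp,E\rangle$ and all of its iterated mutations are admissible, but $\langle E^\perp,E\rangle$ is not realizable.
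\end{theorem}

Section \ref{sect:smooth} treats fibers which are generated by the vanishing categories. Here the example of Harder and Katzarkov turns out to be one of only two.

\begin{theorem}[see Theorem \ref{thm:class}]\label{thm:rigid}
Let $X$ be a smooth variety and let $F:\DD^b(X)\to\sC$ be a spherical functor whose cotwist is a shift of $(-)\otimes\omega_X$ and whose image split-generates $\sC$. Then $\sC$ is smooth if and only if $F$ is equivalent either to restriction to a smooth member of $|-K_X|$, or to pullback to a double cover $\Spec_X(\sO_X\oplus\omega_X)$ branched along a smooth member of $|-2K_X|$.
\end{theorem}

The empty divisor is allowed. We do not settle whether a fiber which is \emph{not} so generated can always be made smooth, proper and Calabi--Yau at once (Question \ref{q:cy}).

\section{Background on spherical functors and perverse schobers}\label{sect:bg}

This section contains nothing new. We include short proofs so as to have the statements in the form that we need.

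\subsection{Conventions}

We work over an algebraically closed field $k$ of characteristic $0$. A variety is an integral separated $k$-scheme of finite type, $\DD^b(X)$ is its bounded derived category of coherent sheaves, and geometric functors are derived.

A \emph{category} is a small, pretriangulated, idempotent complete dg category. We write $\hom$ for its morphism complexes and $\Hom^\bullet$ for their cohomology. We view $\sT$ as the compact objects in the derived category $\DD(\sT)$ of $\sT$-modules. A \emph{functor} is a quasifunctor, and morphisms and cones of functors are taken in derived categories of bimodules. A functor has an adjoint as soon as it has one on homotopy categories \cite{Gen}. Functors and adjunctions extend to derived categories of modules, where they commute with direct sums. If $G^R$ is right adjoint to $G$, then for bimodules $K,K'$ of the appropriate type,
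\begin{equation}\label{eq:adj}
\Hom^\bullet(GK,K')\cong\Hom^\bullet(K,G^RK'),\qquad \Hom^\bullet(KG^R,K')\cong\Hom^\bullet(K,K'G).
\end{equation}
A category is \emph{smooth} if the bimodule $\id$ is compact, and \emph{proper} if all $\Hom^\bullet(a,b)$ have finite total dimension.

In a decomposition $\sT=\langle\sA_1,\dots,\sA_n\rangle$ we have $\Hom^\bullet(\sA_j,\sA_i)=0$ for $i<j$. An embedding $\alpha:\sA\to\sT$ is right (left) admissible if it has a right adjoint $\alpha^!$ (a left adjoint $\alpha^*$), and admissible if it has both. If $\sA$ is right admissible then $\sT=\langle\sA^\perp,\sA\rangle$ and $\lperp{(\sA^\perp)}=\sA$, and dually. If the decomposition is admissible, then so are the subcategories
\[
\sT_{\le i}=\langle\sA_1,\dots,\sA_i\rangle,\qquad \sT_{>i}=\langle\sA_{i+1},\dots,\sA_n\rangle.
\]
See \cite{BK} for these facts.

\subsection{Spherical functors}

Let $F:\sT\to\sC$ have left and right adjoints $L$ and $R$. Its twist and cotwist are defined by the triangles
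\[
FR\to\id\to T_F,\qquad C_F\to\id\to RF.
\]
The functor $F$ is \emph{spherical} if $T_F$ and $C_F$ are equivalences. By \cite[Theorem 5.1]{AL}, it is equivalent to ask that $C_F$ be an equivalence and that the composition
\begin{equation}\label{eq:RL}
R\to RFL\to C_FL[1]
\end{equation}
be an isomorphism. In this case $L$ is also spherical, with twist $C_F^{-1}$ and cotwist $T_F^{-1}$.

The next lemma is due to Addington \cite{Add} when $C_F$ is a shift of the Serre functor, and the proof is his. See also \cite{HLS,KP}.

\begin{lemma}\label{lem:restrict}
Let $F:\sT\to\sC$ be spherical and let $\alpha:\sA\to\sT$ be admissible with $C_F(\lperp\sA)=\sA^\perp$. Then $F\alpha$ is spherical with cotwist $\alpha^!C_F\alpha$.
\end{lemma}
\begin{proof}
The adjoints of $F\alpha$ are $\alpha^*L$ and $\alpha^!R$, and its cotwist is $\alpha^!C_F\alpha$. This is the composition of the equivalences
\[
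\sA\xrightarrow{\ \alpha\ }\sT/\lperp\sA\xrightarrow{\ C_F\ }\sT/\sA^\perp\xrightarrow{\ \alpha^!\ }\sA.
\]
The map \eqref{eq:RL} for $F\alpha$ factors as $\alpha^!R\to\alpha^!C_FL[1]\to\alpha^!C_F\alpha\alpha^*L[1]$. The first arrow is an isomorphism because $F$ is spherical. The second is an isomorphism because the cone of $\id\to\alpha\alpha^*$ takes values in $\lperp\sA$, which $\alpha^!C_F$ annihilates.
\end{proof}

\subsection{Global sections}

Given functors $F_i:\sA_i\to\sC$, form the dg category whose objects are those of all the $\sA_i$, and in which the morphism complex from $a\in\sA_i$ to $b\in\sA_j$ is
\[
\hom_\sC(F_ia,F_jb)\ \text{ if } i<j,\qquad \hom_{\sA_i}(a,b)\ \text{ if } i=j,\qquad 0\ \text{ if } i>j.
\]
Its pretriangulated envelope $\Gl(\sA_i,F_i)$ has a decomposition $\langle\sA_1,\dots,\sA_n\rangle$ and a functor $s_\infty$ to $\sC$ which extends the $F_i$. When the $F_i$ are spherical, it is the category of global sections of the corresponding perverse schober \cite[Section 3.3]{HK}. We use the following result, which is the main theorem of \cite{Bar} for $n=2$ and follows in general by induction.

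\begin{theorem}[Barbacovi]\label{thm:bar}
If the $F_i$ are spherical, then $s_\infty$ is spherical with twist $T_{F_1}\cdots T_{F_n}$.
\end{theorem}

\begin{defn}
Let $\sT=\langle\sA_1,\dots,\sA_n\rangle$. A functor $F:\sT\to\sC$ \emph{realizes} this decomposition if its restrictions $F_i$ to the $\sA_i$ are spherical, and there is an equivalence $\sT\simeq\Gl(\sA_i,F_i)$ which is the identity on each $\sA_i$ and identifies $F$ with $s_\infty$. An autoequivalence $\Phi$ of $\sT$ is \emph{compatible} with the decomposition if $\Phi(\sT_{>i})=\sT_{\le i}^\perp$ for all $i$.
\end{defn}

\begin{proposition}\label{prop:suff}
If a decomposition of $\sT$ is admissible and $F:\sT\to\sC$ is spherical with compatible cotwist, then $F$ realizes it.
\end{proposition}
\begin{proof}
Fix $i$ and let $\gamma$ be the embedding of $\sT_{\le i}$. By Lemma \ref{lem:restrict}, $F\gamma$ is spherical with cotwist $\Phi_i=\gamma^!C_F\gamma$. The functor $\gamma^!C_F$ annihilates $\sT_{>i}$, so
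\[
\Phi_i(\sA_i)=\gamma^!C_F(\sT_{>i-1})=\gamma^!(\sT_{\le i-1}^\perp)=\sT_{\le i-1}^\perp\cap\sT_{\le i}.
\]
Taking left orthogonals inside $\sT_{\le i}$, we get $\Phi_i(\lperp{\sA_i})=\sT_{\le i-1}=\sA_i^\perp$ there. Applying Lemma \ref{lem:restrict} again shows that $F_i$ is spherical.

If $a\in\sA_i$, $b\in\sA_j$ and $i<j$, then the first term of the triangle
\begin{equation}\label{eq:directed}
\hom_\sT(a,C_Fb)\to\hom_\sT(a,b)\to\hom_\sC(Fa,Fb)
\end{equation}
is acyclic. Consider the dg category whose objects are those of the $\sA_i$, with morphism complexes $\hom_\sT$ for $i\le j$ and $0$ for $i>j$. Its pretriangulated envelope is $\sT$. Represent $F$ by a dg functor. By \eqref{eq:directed}, it induces a quasiequivalence from this dg category to the one defining $\Gl(\sA_i,F_i)$, commuting with the functors to $\sC$.
\end{proof}

\begin{proposition}\label{prop:nec}
If $F$ realizes $\sT=\langle\sA_1,\dots,\sA_n\rangle$, then the decomposition is admissible, $F$ is spherical, and $\Hom^\bullet(\sA_i,C_F\sA_j)=0$ for $i<j$.
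\end{proposition}
\begin{proof}
For $b\in\sA_j$, the restriction of $\hom_\sT(-,b)$ to $\sA_i$ is represented by $0$, $b$ or $R_iF_jb$, according as $j<i$, $j=i$ or $j>i$. Taking cones, we see that $\sA_i$ is right admissible. The dual argument uses $L_iF_j$. The remaining claims follow from Theorem \ref{thm:bar} and \eqref{eq:directed}.
\end{proof}

\section{Dualizing bimodules and semiorthogonal decompositions}\label{sect:can}

In this section we show that the functor $\sfS$ of Theorem \ref{thm:main} is compatible with every admissible decomposition.

\subsection{A vanishing lemma}

Let $\sT$ be any category. For $x\in\sT$ and $y\in\DD(\sT)$, let $K_{x,y}$ be the bimodule $t\mapsto\hom(x,t)\otimes_k y$, and put
\[
N(x,y)=\Hom^\bullet(\id,K_{x,y}).
\]
As $x$ and $y$ range over $\sT$, the underlying complexes form the inverse dualizing bimodule $\sT^!$. It will be essential to allow $y$ to be noncompact.

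\begin{lemma}\label{lem:vanish}
Let $\sA\subset\sT$ be right admissible. If $x\in\lperp\sA$, and $y\in\DD(\sT)$ satisfies $\Hom^\bullet(b,y)=0$ for all $b\in\sA^\perp\subset\sT$, then $N(x,y)=0$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\gamma$ be the embeddings of $\sA$ and $\sA^\perp$, and let $\gamma^R:\DD(\sT)\to\DD(\sA^\perp)$ be restriction of modules. As a bimodule, $\gamma^R$ is right adjoint to $\gamma$. The hypotheses say that $K_{x,y}\alpha=0$ and $\gamma^RK_{x,y}=0$. By \eqref{eq:adj},
\[
\Hom^\bullet(\alpha\alpha^!,K_{x,y})\cong\Hom^\bullet(\alpha,K_{x,y}\alpha)=0,\qquad
\Hom^\bullet(\gamma\gamma^*,K_{x,y})\cong\Hom^\bullet(\gamma^*,\gamma^RK_{x,y})=0.
\]
The triangle $\alpha\alpha^!\to\id\to\gamma\gamma^*$ finishes the proof.
\end{proof}

\subsection{Gorenstein varieties and smooth categories}

\begin{lemma}\label{lem:dual}
In cases {\rm(b)} and {\rm(c)} of Theorem \ref{thm:main}, we have $N(x,y)\cong\Hom^\bullet(\sfS x,y)$ for all $x\in\sT$ and $y\in\DD(\sT)$.
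\end{lemma}
\begin{proof}
In case (b), the definition of $\sfS$ gives an isomorphism of bimodules between the two sides for $x,y\in\sT$. Since $\id$ is compact, both sides commute with direct sums in $y$. Each is therefore the derived tensor product of $y$ with its restriction to $\sT$, and the claim follows.

In case (c), write $\omega^\bullet=\omega_X[\dim X]$. Suppose first that $\sT=\Perf(X)$. Then $\DD(\sT)=\DD_\qc(X)$, and bimodules are kernels in $\DD_\qc(X\times X)$ by \cite[Theorem 8.9]{Toe}. The kernels of $\id$ and $K_{x,y}$ are $\Delta_*\sO_X$ and $x^\vee\boxtimes y$. As $x$ is perfect and $\omega^\bullet$ is invertible,
\begin{equation}\label{eq:kernel}
N(x,y)\cong\Hom^\bullet_{X\times X}(\Delta_*\sfS x,\ \omega^\bullet\boxtimes y).
\end{equation}
Choose a compactification $\overline X$ of $X$. Its dualizing complex $\overline\omega$ restricts to $\omega^\bullet$. Let $q:\overline X\times X\to X$ be the projection. The trace $q_*(\overline\omega\boxtimes y)=R\Gamma(\overline\omega)\otimes y\to y$ gives maps
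\begin{equation}\label{eq:trace}
\Hom^\bullet(M,\overline\omega\boxtimes y)\to\Hom^\bullet(q_*M,y),\qquad M\in\DD_\qc(\overline X\times X).
\end{equation}
If $M=u\boxtimes v$ with $u,v$ perfect, this is the map
\[
\Hom^\bullet(u,\overline\omega)\otimes\Hom^\bullet(v,y)\to\HH^\bullet(\overline X,u)^\vee\otimes\Hom^\bullet(v,y),
\]
which is bijective by duality on $\overline X$. Such objects generate, and both sides of \eqref{eq:trace} take sums to products, so \eqref{eq:trace} is always bijective. Now let $M$ be the pushforward of $\sfS x$ to the graph of $X\to\overline X$. This graph is closed in $\overline X\times X$ and lies in the open subset $X\times X$. Hence the left side of \eqref{eq:trace} is \eqref{eq:kernel}, while the right side is $\Hom^\bullet(\sfS x,y)$.

If $\sT=\DD^b(X)$ then $\DD(\sT)=\IndCoh(X)$. We use its self-duality \cite[Section 9]{Gai}. Bimodules are objects of $\IndCoh(X\times X)$, the identity is $\Delta_*\omega^\bullet$, and $K_{x,y}$ is $\mathbb{D}x\boxtimes y$, where $\mathbb{D}$ is Grothendieck duality. The evaluation pairing gives $\Hom^\bullet(z,y)\cong\Hom^\bullet(\Delta_*\sO_X,\mathbb{D}z\boxtimes y)$ for $z\in\sT$. Tensoring the first factor with the inverse of $\omega^\bullet$, we obtain
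\[
N(x,y)=\Hom^\bullet(\Delta_*\omega^\bullet,\mathbb{D}x\boxtimes y)\cong\Hom^\bullet(\Delta_*\sO_X,\mathbb{D}(\sfS x)\boxtimes y)\cong\Hom^\bullet(\sfS x,y).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:compat}
In each case of Theorem \ref{thm:main}, $\sfS$ is compatible with every admissible decomposition of $\sT$.
\end{theorem}
\begin{proof}
We first claim that
\begin{equation}\label{eq:incl}
\sfS(\lperp\sA)\subset\sA^\perp\quad\text{for every right admissible }\sA\subset\sT.
\end{equation}
In case (a) this is Serre duality. In the other cases, let $x\in\lperp\sA$ and form the triangle
\[
\gamma\gamma^R\sfS x\to\sfS x\to y
\]
in $\DD(\sT)$, with $\gamma$ as in Lemma \ref{lem:vanish}. Since $\gamma$ is fully faithful, $\gamma^Ry=0$. Lemmas \ref{lem:vanish} and \ref{lem:dual} show that the second arrow vanishes. Thus $\sfS x$ is a summand of $\gamma\gamma^R\sfS x$, and lies in the localizing subcategory generated by $\sA^\perp$. Objects of $\sA$ are compact, so they have no nonzero morphisms to this subcategory. This proves \eqref{eq:incl}.

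Now take $\sA=\sT_{\le i}$ and $\sB=\sT_{>i}$, which are both admissible. Applying \eqref{eq:incl} to each gives
\[
\sfS(\sB)\subset\sA^\perp,\qquad \sfS(\lperp\sB)\subset\sB^\perp=\sA.
\]
If $z\in\sA^\perp$, the second inclusion shows that $\Hom^\bullet(\lperp\sB,\sfS^{-1}z)=0$. Hence $\sfS^{-1}z\in(\lperp\sB)^\perp=\sB$, and the first inclusion is an equality.
\end{proof}

\section{$\mathbb{P}^1$ bundles as fibers}\label{sect:fiber}

We now construct the spherical functors in Theorem \ref{thm:main}. The following is a variant of Segal's theorem \cite{Seg} which preserves smoothness and properness together. The target is the noncommutative $\mathbb{P}^1$ bundle of \cite[Section 4.2]{HK}, and the functor is the analogue of pushforward along a section. For related results on boundary functors of perverse schobers, see \cite[Section 5.2]{CDW}.

\begin{proposition}\label{prop:P1}
Every autoequivalence $\Phi$ of a category $\sT$ is the cotwist of a spherical functor $\sT\to\sC$, where $\sC$ is smooth if $\sT$ is smooth, and proper if $\sT$ is proper.
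\end{proposition}
\begin{proof}
Put $\Psi=\Phi[2]$, and consider $G_1=(\id,\id)$ and $G_2=(\id,\Psi)$ as functors $\sT\to\sT\times\sT$. Both adjoints of $G_1$ are $(x,y)\mapsto x\oplus y$. Its cotwist is $[-1]$ and its twist is $(x,y)\mapsto(y,x)[1]$, so it is spherical. Therefore $G_2=(\id\times\Psi)G_1$ is spherical, with twist $(x,y)\mapsto(\Psi^{-1}y,\Psi x)[1]$.

Let $\sC$ be the category of global sections of this perverse schober. By Theorem \ref{thm:bar}, the functor $s_\infty:\sC\to\sT\times\sT$ is spherical with twist $(\Psi\times\Psi^{-1})[2]$. Its left adjoint is then spherical with cotwist $(\Psi^{-1}\times\Psi)[-2]$. Both orthogonals of $0\times\sT$ are equal to $\sT\times0$, which this cotwist preserves. By Lemma \ref{lem:restrict}, the restriction of the left adjoint to $0\times\sT$ is spherical with cotwist $\Psi[-2]=\Phi$.

The category $\sC$ is glued from two copies of $\sT$ along the bimodule $\id\oplus\Psi$, so it is proper if $\sT$ is. If $\sT$ is smooth then this bimodule is compact, and a gluing of smooth categories along a compact bimodule is smooth \cite[Theorem 3.24]{LS}.
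\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case (a), the Serre functor lifts to a quasifunctor, namely the linear dual of the diagonal bimodule. So $\sfS$ is a functor in our sense in all cases. Statement (1) follows from Theorem \ref{thm:compat} and Proposition \ref{prop:suff}, and (2) follows from Proposition \ref{prop:P1}. Hence admissible decompositions are realizable, and the converse is part of Proposition \ref{prop:nec}.

If $i:X\to Z$ is the embedding of an effective Cartier divisor with normal bundle $\mathscr{N}$, then $i_*$ is spherical with cotwist $(-)\otimes\mathscr{N}[-2]$, both on $\Perf$ and on $\DD^b$ \cite[Lemma 2.8]{KP}. This gives (3).
\end{proof}

\begin{remark}\label{rmk:three}
Let $X$ be smooth and proper. It is a divisor with normal bundle $\omega_X$ in each of three varieties. The total space of $\omega_X$ is smooth with trivial canonical bundle. Its projective completion is smooth and proper. The cuspidal Weierstrass fibration $y^2z=x^3$ over $X$ with Hodge bundle $\omega_X^{-1}$ is proper with trivial dualizing sheaf. So the fiber can be given any two of the properties smooth, proper and Calabi--Yau.
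\end{remark}

\section{Decompositions which are not realizable}\label{sect:counter}

This section shows that the hypotheses of Theorem \ref{thm:main} cannot be removed.

\subsection{Adding one exceptional object}

\begin{proposition}\label{prop:sharp}
Let $\sA$ be a proper category with a split generator $G$, and let $\sT=\langle\sA,\Perf(k)\rangle$ be the gluing along the module $\hom_\sA(-,G)$. This decomposition is admissible. It is realizable if and only if $\sA$ has a Serre functor.
\end{proposition}
\begin{proof}
The gluing module is representable and takes values in $\Perf(k)$, which gives admissibility. If $\sA$ has a Serre functor then so does $\sT$ \cite{BK}, and Theorem \ref{thm:main} applies.

Conversely, suppose that $F_1,F_2$ realize the decomposition, and put $e=F_2(k)$ and $\Psi=C_{F_1}$. Then $R_1e\cong G$. We suppress shifts, which will not depend on $a\in\sA$. The cotwist of $F_2$ is a shift, so \eqref{eq:RL} gives $\Hom^\bullet(e,-)\cong\Hom^\bullet(-,e)^\vee$ and $L_1e\cong\Psi^{-1}G$. Thus, naturally in $a$,
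\[
\Hom^\bullet(a,G)^\vee\cong\Hom^\bullet(F_1a,e)^\vee\cong\Hom^\bullet(e,F_1a)\cong\Hom^\bullet(\Psi^{-1}G,a).
\]
Replacing $a$ by $\Psi^{-1}a$ gives $\Hom^\bullet(G,a)^\vee\cong\Hom^\bullet(a,\Psi G)$. The objects $b$ for which $\hom(b,-)^\vee$ is representable and $\hom(-,b)^\vee$ is corepresentable form a thick subcategory. It contains $G$, so it is all of $\sA$. This means that $\sA$ has a Serre functor.
\end{proof}

\subsection{Flipping loci}

The preceding obstruction is a failure of representability. In the next example all of the relevant functors are representable, and the obstruction lies in the Picard group.

\begin{theorem}\label{thm:flip}
Let $X$ be a proper variety, and let $i:P\cong\mathbb{P}^r\to X$ be a subvariety of the smooth locus with normal bundle $\sO(-1)^{\oplus r}$, where $r\ge1$. Let $\sT$ be $\Perf(X)$ or $\DD^b(X)$, and let $E=i_*\sO_P$. Then $E$ is exceptional, and $\sT=\langle E^\perp,E\rangle$ is admissible, as are all of its iterated mutations. This decomposition is realizable if and only if $\sO_P(1)$ extends to a line bundle on $X$.
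\end{theorem}
\begin{proof}
Put $E_j=i_*\sO_P(j)$. These objects are perfect. They are exceptional, since the positive exterior powers of the normal bundle have no cohomology. We have $i^!=i^*(-)\otimes\sO_P(-r)[-r]$, so Serre duality on $P$ gives natural isomorphisms of finite dimensional spaces
\begin{equation}\label{eq:serreE}
\Hom^\bullet(E_j,G)^\vee\cong\Hom^\bullet(G,E_{j-1}[2r]),\qquad G\in\sT.
\end{equation}
Therefore $\langle E_j\rangle$ is admissible and $E_j^\perp=\lperp{E_{j-1}}$. The first description of this subcategory shows that it is left admissible, and the second that it is right admissible. The iterated mutations of our decomposition are $\langle E_j^\perp,E_j\rangle$ and $\langle E_{j-1},E_j^\perp\rangle$, so all of them are admissible. Note also that $(E^\perp)^\perp=\langle E_{-1}\rangle$.

If a line bundle $\sL$ extends $\sO_P(1)$, then $(-)\otimes\sL^{-1}$ is compatible with the decomposition. The decomposition is then realizable by Propositions \ref{prop:P1} and \ref{prop:suff}.

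Suppose conversely that it is realizable. By Proposition \ref{prop:nec} there is an autoequivalence $\Phi$ with $\Phi(E_0)\in\langle E_{-1}\rangle$. After shifting $\Phi$, we have $\Phi(E_0)\cong E_{-1}$. By \eqref{eq:serreE}, the object $E_{j-1}$ is determined by $E_j$ in categorical terms, so $\Phi(E_j)\cong E_{j-1}$ for all $j\le0$.

Let $G=\Phi(\sO_X)$. This object is perfect. Indeed, when $\sT=\DD^b(X)$, the space $\Hom^\bullet(G,\sO_x)=\HH^\bullet(X,\Phi^{-1}\sO_x)$ is finite dimensional for each closed point $x$. For $j\le 0$ we compute
\[
\chi(i^*G,\sO_P(j-1))=\chi(\Phi\sO_X,\Phi E_j)=\chi(\sO_X,E_j)=\chi(\sO_P(-1),\sO_P(j-1)).
\]
The classes $[\sO_P(j-1)]$ with $j\le0$ span $K_0(P)$, and the Euler form on $K_0(P)$ is nondegenerate. Hence $[i^*G]=[\sO_P(-1)]$, and $(\det G)^{-1}$ extends $\sO_P(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\mathbb{G}_m^2$, with coordinates $(s,t)$, act on $\mathbb{A}^6$ with weights
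\[
\begin{array}{c|rrrrrr}
 & x_0&x_1&x_2&y_0&y_1&z\\ \hline
s&1&1&1&-1&-1&0\\
t&0&0&1&2&1&1
\end{array}
\]
The weights lie in an open half plane. The ray through their sum $(1,5)$ strictly separates the first three from the last three. So for the character $(1,5)$, the stable and semistable loci are both
\[
U=\{(x_0,x_1,x_2)\ne0,\ (y_0,y_1,z)\ne0\},
\]
and $X=U/\mathbb{G}_m^2$ is a projective toric fourfold with quotient singularities. The action is free in codimension one, so the ample class given by the sum of the weights is $-K_X$.

On the locus $z\ne0$ we may use $t$ to set $z=1$. The remaining torus has weights $(1,1,1,-1,-1)$, so this open subset of $X$ is the total space of $\sO_{\mathbb{P}^2}(-1)^{\oplus2}$. Let $P$ be its zero section.

Let $\sL$ be a line bundle on $X$. The complement of $U$ has codimension $3$, so the pullback of $\sL$ to $U$ is the trivial bundle, linearized by a character $s^at^b$. This character is trivial on all stabilizers. The element $(1,-1)$ fixes the points at which only $x_0$ and $y_0$ are nonzero, so $b$ is even. The element $(-1,-1)$ fixes the points at which only $x_2$ and $y_1$ are nonzero, so $a+b$ is even. The degree of $\sL|_P$ is $\pm a$, which is therefore even. Thus $\sO_P(1)$ does not extend to $X$, and Theorem \ref{thm:flip} applies. Finally, $\DD^b(X)$ is smooth by a theorem of Lunts \cite{Lun}.
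\end{proof}

\section{Smooth fibers generated by the vanishing categories}\label{sect:smooth}

In this section we prove Theorem \ref{thm:rigid}, with $\omega_X$ replaced by any line bundle. The objects being classified are close to the noncommutative divisors of Seidel \cite{Sei}. Divisors and double covers are the standard sources of spherical functors whose cotwist is a shifted line bundle, and Kuznetsov \cite[Section 3]{Kuz} asked about further examples in a related setting.

\begin{theorem}\label{thm:class}
Let $X$ be a variety, $\sL$ a line bundle on $X$, and $F:\Perf(X)\to\sC$ a spherical functor with cotwist $(-)\otimes\sL[m]$ whose image split-generates $\sC$. Then $\sC$ is smooth if and only if $F$ is equivalent to $\pi^*:\Perf(X)\to\Perf(Z)$, where $Z$ is a smooth scheme and one of the following holds.
\begin{enumerate}[\rm(1)]
\item $m=0$, and $\pi$ is the embedding of the zero scheme of a nonzero section of $\sL^{-1}$.
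\item $m=-1$, and $\pi$ is the double cover $\Spec_X(\sO_X\oplus\sL)\to X$ defined by a section of $\sL^{-2}$.
\end{enumerate}
\end{theorem}

We keep the hypotheses of the theorem until the end of its proof, and write $T=T_F$. The map $C_F\to\id$ is a morphism of kernels $\sigma:\Delta_*\sL[m]\to\Delta_*\sO_X$. When $m=0$ it is a section of $\sL^{-1}$.

\subsection{The generic point}

Let $\tau:\id\to T$ be the natural map, and consider the sequence
\begin{equation}\label{eq:tower}
\id\xrightarrow{\ \tau\ }T\xrightarrow{\ \tau T\ }T^2\xrightarrow{\ \tau T^2\ }\cdots.
\end{equation}
Seidel uses the vanishing of such compositions to prove split generation \cite[Section 5]{SeiBook}. We need a converse.

\begin{lemma}\label{lem:nilp}
If $\sC$ is smooth, then the composition $\id\to T^i$ vanishes for some $i$.
\end{lemma}
\begin{proof}
The map $RFR\to R$ is split surjective, so $R\tau=0$. Hence $R$ annihilates the homotopy colimit of \eqref{eq:tower}. Since the image of $F$ split-generates, $R$ is conservative on $\DD(\sC)$, so this homotopy colimit is zero. The claim follows because $\id$ is compact.
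\end{proof}

\begin{lemma}\label{lem:generic}
If $\sC$ is smooth, then either $m=-1$, or $m=0$ and $\sigma\neq0$.
\end{lemma}
\begin{proof}
Suppose that neither holds, and put $\delta=m+2$, so that $\delta\ne1$. We will construct a noncompact object on which \eqref{eq:tower} is not nilpotent.

Let $K\in\DD_\qc(X)$ be the sheaf of rational functions. It is the pushforward of the structure sheaf of the generic point, so $\Hom(K,K[e])=0$ for $e\ne0$. Also $C_FK\cong K[m]$. By our assumption the map $C_FK\to K$ vanishes. Thus
\[
RFK\cong K\oplus K[\delta-1],
\]
and the unit is the inclusion of the first summand.

For $j\ge0$ let $e_j=(j+1)\delta-1$, which is nonzero. We define objects $Q_j\in\DD(\sC)$ with $RQ_j\cong K\oplus K[e_j]$, starting from $Q_0=FK$. Given $Q_j$, let $Q_{j+1}$ be the cone of the map $FK[e_j]\to Q_j$ adjoint to the inclusion of the second summand. Applying $R$ to this map gives
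\[
K[e_j]\oplus K[e_j+\delta-1]\longrightarrow K\oplus K[e_j].
\]
On $K[e_j]$ this is the inclusion. On $K[e_j+\delta-1]$ it is zero, because $\delta-1$ and $e_j+\delta-1=(j+2)\delta-2$ are both nonzero. Therefore $RQ_{j+1}\cong K\oplus K[e_{j+1}]$, and $RQ_j\to RQ_{j+1}$ is the identity on $K$ and zero on $K[e_j]$. The homotopy colimit $Q$ of the $Q_j$ satisfies $RQ\cong K$.

By \eqref{eq:RL} we have $LQ\cong K[1-\delta]$. Since $R\to RFR\to R$ is the identity, $RT\cong C_FR[2]$, and so $RT^iQ\cong K[i\delta]$. It follows that for every $i\ge0$,
\[
\Hom(Q,FRT^iQ)\cong\Hom(LQ,RT^iQ)\cong\Hom(K,K[e_i])=0.
\]
The triangle $FRT^iQ\to T^iQ\to T^{i+1}Q$ now shows that $\Hom(Q,T^iQ)\to\Hom(Q,T^{i+1}Q)$ is injective. As $Q\ne0$, none of the compositions $Q\to T^iQ$ vanishes. This contradicts Lemma \ref{lem:nilp}.
\end{proof}

\subsection{Divisors and double covers}

\begin{proof}[Proof of Theorem \ref{thm:class}]
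For a separated $k$-scheme $Z$ of finite type, $\Perf(Z)$ is smooth if and only if $Z$ is smooth \cite{Lun}. So it is enough to assume that $\sC$ is smooth and to show that $F$ is a pullback as in (1) or (2).

Let $M=\Cone(\sigma)$ be the kernel of the monad $RF$. By Lemma \ref{lem:generic}, $M$ is a coherent sheaf supported set-theoretically on the diagonal. Indeed, it is either the cokernel of an injective map $\Delta_*\sL\to\Delta_*\sO_X$, or an extension of $\Delta_*\sL$ by $\Delta_*\sO_X$. The unit and multiplication make $M$ into a sheaf of $k$-algebras $\sB$ on $X$ with a homomorphism $\sO_X\to\sB$.

We claim that this homomorphism determines $F$. The functor $R$ is conservative and preserves colimits. By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{Lur}, $\DD(\sC)$ is the category of modules over the $E_1$-algebra $M$, and $F$ is the free module functor. Complexes on $X\times X$ in degrees $\le0$ which are supported on the diagonal are closed under convolution, and truncation to $\HH^0$ is a monoidal localization of this category \cite[Section 2.2.1]{Lur}. Consequently an $E_1$-algebra in it which is a sheaf is the same thing as an ordinary algebra for the truncated convolution. Passing to compact objects proves the claim.

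Suppose that $m=0$. Then $\sO_X\to\sB$ is surjective with kernel $\sigma(\sL)$, so $\sB=\sO_Z$ for the zero scheme $Z$ of $\sigma$.

Suppose that $m=-1$. We have an exact sequence of $\sO_X$-bimodules
\[
0\to\sO_X\to\sB\to\sL\to0
\]
in which the left and right actions on $\sL$ agree. Over an affine open set $\Spec A$ trivializing $\sL$, the algebra of sections is $B=A\oplus A\theta$ as a left $A$-module, and $[B,A]\subset A$. For $f\in A$ put $v(f)=\theta f-f\theta\in A$. Then
\[
\theta^2f-f\theta^2=\theta v(f)+v(f)\theta=2v(f)\theta+v(v(f)).
\]
The left side lies in $A$, so $v(f)=0$. Thus $A$ is central and $B$ is commutative. The trace splits $\sB$ as $\sO_X\oplus\sL$, and $Z=\Spec_X\sB$ is a double cover as in (2).

In both cases $\pi:Z\to X$ is affine, so $\pi_*$ is conservative, and the monad $\pi_*\pi^*$ is given by $\sO_X\to\sB$. By the claim, $F$ is equivalent to $\pi^*$.
\end{proof}

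Both kinds of pullback are spherical with the stated cotwists \cite[Lemmas 2.8 and 2.9]{KP}. If $X$ is smooth, a double cover is smooth exactly when it is branched along a smooth divisor. Theorem \ref{thm:rigid} is therefore the case $\sL=\omega_X$.

\subsection{Calabi--Yau fibers}

For some decompositions no assumption on the cotwist is needed.

\begin{corollary}
Let $X$ be a smooth projective variety of positive dimension with $\omega_X$ ample, $\HH^{>0}(X,\sO_X)=0$ and trivial automorphism group. Then $\DD^b(X)=\langle\sO_X^\perp,\sO_X\rangle$ is realized by a perverse schober with smooth and proper fiber, but by none whose fiber is smooth and split-generated by the vanishing categories.
\end{corollary}
\begin{proof}
The first claim is Theorem \ref{thm:main}. Let $F$ be any functor which realizes the decomposition. By Proposition \ref{prop:nec}, $F$ is spherical and $C_F(\sO_X)$ lies in $(\sO_X^\perp)^\perp=\langle\omega_X\rangle$. By Bondal and Orlov \cite{BO}, every autoequivalence of $\DD^b(X)$ is a shift of tensor product with a line bundle. Hence $C_F$ is a shift of $(-)\otimes\omega_X$. Since $|-K_X|$ and $|-2K_X|$ are empty, Theorem \ref{thm:rigid} gives the second claim.
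\end{proof}

Fake projective planes with trivial automorphism group are examples. In view of Remark \ref{rmk:three} and Theorem \ref{thm:rigid}, the following is what remains of the second question in the introduction. We have not been able to answer it.

\begin{question}\label{q:cy}
Does every smooth and proper category admit a spherical functor to a smooth and proper Calabi--Yau category, with cotwist a shift of the Serre functor, if its image is not required to generate?
\end{question}

By \cite{Add}, the answer is yes for admissible subcategories of $\DD^b(Y)$ when $Y$ is smooth and projective and has a smooth anticanonical divisor. The question is thus closely related to Bondal's Fano visitor problem \cite{KKLL}.

\end{document}
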